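\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\delta}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Frobenius Form and Distance Oracles via a Rank-One Adjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karczmarz and Sankowski (FOCS 2023) based several distance oracles on two algorithms for a generic matrix $A$ given with its Frobenius normal form (FNF). One computes submatrices of the first $h$ powers of $A$. The other recomputes an explicit FNF after a rank-1 update in $\Ot(n^2)$ time.

We give a short proof of both results, with the same bounds and over every finite field. An explicit FNF holds the same data as a factorization $\adj(xI-A)\equiv fg^T$ modulo the characteristic polynomial. In this representation, transposing $A$ swaps $f$ and $g$, and a rank-1 update is an application of the Sherman--Morrison formula. No Hankel solver, divide-and-conquer recurrence or displacement rank is needed.

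We also replace the discriminant argument that makes the matrix of a digraph generic by a Vandermonde determinant. This yields short derivations of:
\begin{itemize}
\item the single-failure distance sensitivity oracle with $O(n^{2.529})$ preprocessing time and constant query time,
\item the dynamic distance oracle with $\Ot(n^2)$-time vertex updates and $\Ot(n)$-time queries.
\end{itemize}
\end{abstract}

\section{Introduction}

The powers of an adjacency matrix determine the distances in a digraph, so a representation of a matrix that is easy to power and easy to update leads to distance oracles. Karczmarz and Sankowski~\cite{KS23} showed that the Frobenius normal form is such a representation.

A matrix $A\in\F^{n\times n}$ is \emph{generic} if its minimal polynomial equals its characteristic polynomial $p_A$. Equivalently, $A=UCU^{-1}$ for some invertible $U$, where $C$ is the companion matrix of $p_A$. The three matrices $U,C,U^{-1}$, written out in full, are a \emph{Frobenius normal form} (FNF) of $A$. The main result of~\cite{KS23} is a pair of algorithms, one querying and one updating an FNF. This paper gives a simpler proof of that result and follows it through to its headline application.

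\paragraph{Oracles under failures and updates.}
A \emph{single-failure distance sensitivity oracle} (1-DSO) for a digraph $G$ receives vertices $s,t$ and one failed edge or vertex $F$, and returns the distance $\dist_{G-F}(s,t)$. A \emph{dynamic} oracle answers distance queries while $G$ changes. A \emph{vertex update} may replace all edges incident to one vertex.

\subsection{State of the art}

\paragraph{Powers of a generic matrix.}
Sankowski and W\k{e}grzycki~\cite{SW19} observed that the matrices $UC^k$ are consecutive windows of one sequence of vectors, and used this to query one entry of all the powers. In~\cite{KS23}, the sequence is generated by an algorithm for linear recurrences~\cite{BM21}, and submatrix queries are packed into a product of polynomial matrices.

\paragraph{Updating the Frobenius form.}
Frandsen and Sankowski~\cite{FS11} handled rank-1 updates of generic matrices in $\Ot(n^2)$ time, but kept $U$ and $U^{-1}$ implicit. We know of two earlier proofs that the explicit form can be updated in this time.

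The proof in~\cite{KS23} maintains FNFs of both $A$ and $A^T$. It derives a recurrence for the iterates of a vector under the new matrix and evaluates it by divide and conquer with FFT. It then inverts the matrix of iterates by solving $n$ Hankel systems~\cite{BGY80,Ebe00}. Its success probability comes from a theorem on random Krylov spaces~\cite{BGL03}.

Recently, van den Brand, Karczmarz and Patel~\cite{BKP26} showed that the old and new transforms differ by a Toeplitz-like factor, which they maintain through displacement generators. Their method goes further, to rank-$k$ updates and to subquadratic element updates of an implicit form. Their results are stated for fields of size at least $n^\gamma$, for a sufficiently large constant $\gamma$.

\paragraph{Sensitivity oracles.}
Building on~\cite{BK09,Ren22}, Gu and Ren~\cite{GR21} reduced the 1-DSO problem to the case of short distances and obtained $O(n^{2.58})$ preprocessing time. By solving that case faster,~\cite{KS23} reached the bound of Zwick's all-pairs shortest paths algorithm~\cite{Zwi02}. They make the matrix of the graph generic through two layers of random weights, an analysis of its leading principal minors, and a lemma of Wiedemann~\cite{Wie86} on discriminants.

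\subsection{Our results}

\paragraph{The two matrix algorithms.}
We reprove Theorems 1.1 and 1.2 of~\cite{KS23}. Here $\F$ is any finite field, and $\omega(\cdot,\cdot,\cdot)$ is the exponent of rectangular matrix multiplication.

\begin{theorem}\label{t:powers}
An FNF of a generic matrix $A\in\F^{n\times n}$ can be turned in $\Ot(n^2)$ time into a data structure for the following queries. For $S,T\subseteq[n]$ and $h\in[n]$, where $|S|=\lfloor n^\sigma\rfloor$, $|T|=\lfloor n^\tau\rfloor$ and $h=\lfloor n^\alpha\rfloor$, it returns $(A^1)_{S,T},\ldots,(A^h)_{S,T}$ in $\Ot(n^{\omega(\sigma,1-\alpha,\tau)+\alpha})$ time.
\end{theorem}

\begin{theorem}\label{t:update}
Let $A\in\F^{n\times n}$ and $A'=A+ab^T$ be generic, where $a,b\in\F^n$. From $a$, $b$ and an FNF of $A$, one can compute FNFs of $A'$ and $(A')^T$ in $\Ot(n^2)$ time. The algorithm succeeds with high probability and otherwise reports failure.
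\end{theorem}

The original statement of Theorem~\ref{t:update} also asks for an FNF of $A^T$ as input. Our proofs of both theorems use only textbook algebra and fast arithmetic.

\paragraph{Consequences for distance oracles.}
We then derive Theorems 1.3 and 1.7 of~\cite{KS23}. Let $\rho$ satisfy $\omega(1,\rho,1)=1+2\rho$. Then $\rho\geq 1/2$ because $\omega(1,\rho,1)\geq2$, and $\rho<0.529$ by~\cite{LU18}.

\begin{theorem}\label{t:dso}
Every unweighted digraph has a Monte Carlo 1-DSO with $\Ot(n^{2+\rho})=O(n^{2.529})$ preprocessing time, $\Ot(n^2)$ space and $O(1)$ query time, correct with high probability.
\end{theorem}

\begin{theorem}\label{t:vertex}
An unweighted digraph can be maintained under vertex updates in $\Ot(n^2)$ worst-case time each, so that distance queries take $\Ot(n)$ time and are correct with high probability.
\end{theorem}

Like the original proof, our proof of Theorem~\ref{t:dso} ends by invoking the reduction of Gu and Ren. The three remaining oracles of~\cite{KS23} combine Theorem~\ref{t:powers} with dynamic matrix inverse and hitting sets. We do not simplify those reductions and do not repeat them.

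\subsection{Technical overview}

\paragraph{A rank-one adjugate.}
The difficulty in updating an FNF is that one needs both a new transform and its inverse, and there is no time to invert a dense matrix. We avoid the inversion by changing the representation. Put $p=p_A$ and $N=\adj(xI-A)$. Lemma~\ref{l:equiv} shows that FNFs of $A$ correspond to pairs of polynomial vectors $f,g$ with
\[
N\equiv fg^T\pmod p.
\]
The matrix $U$ lists the first $n$ coefficients of the series $f/p$, and $U^{-1}$ lists the coefficients of $g$. The congruence itself forces these two matrices to be inverse to each other.

A rank-one matrix is determined by one generic combination of its columns and one of its rows. So an update only has to multiply the new adjugate by one random vector from each side. The Sherman--Morrison formula does this with $O(n)$ polynomial operations.

\paragraph{Graphs.}
We give a random weight to every edge and to a loop at every vertex. If the edge weights are set to zero, the iterates of the all-ones vector form a Vandermonde matrix. Hence they are linearly independent for most weights, which proves genericity and supplies the transform $U$.

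\paragraph{Origin of the ideas.}
The congruence above is the one-invariant-factor case of Storjohann's \emph{outer product adjoint formula}~\cite{Sto15}, developed for static inversion. The use of random projections follows~\cite{Wie86,Sto15}. The translation between cyclic matrices and rational functions is classical in linear systems theory~\cite{Fuh81}. Low-rank updates of adjugates appear in graph algorithms in~\cite{San04,BS19,GR21}. That loops at all vertices make a network controllable from one input is known in control theory~\cite{CCV12}. Our contribution is to use the outer product as a two-way substitute for the explicit FNF, which removes the structured linear algebra from Theorem~\ref{t:update}. The packing step in Section~\ref{s:powers} is that of~\cite{KS23}, and the query formulas in Section~\ref{s:dso} are those of~\cite{GR21}.

\subsection{Further related work}
Hiken, Kirkpatrick, Nogler and Vassilevska Williams~\cite{HKNV26} use Theorem~\ref{t:dso} to report the diameter after an edge failure. In~\cite{KS23}, that theorem is called optimal conditionally on a hypothesis about directed unweighted all-pairs shortest paths. We claim only the upper bound; see~\cite[Section~5.1]{AV26} for recent work on that hypothesis.

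\section{Preliminaries}

We assume $n\geq2$, write $[n]=\{1,\ldots,n\}$, and count field operations. Vectors are columns, and $A_{S,T}$ is the submatrix of $A$ with rows $S$ and columns $T$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any desired constant $c$. For a dynamic oracle, this refers to a sequence of polynomially many operations. The companion matrix $C$ of $x^n+\sum_{i<n}c_ix^i$ has columns $e_2,\ldots,e_n,-(c_0,\ldots,c_{n-1})^T$.

For polynomials of degree $O(d)$, the following take $\Ot(d)$ time over any field: multiplication, division with remainder, gcd, modular inversion, and expanding a quotient into $O(d)$ terms of a power series~\cite{CK91,GG13}.

Multiplying an $n^\sigma\times n^\beta$ matrix by an $n^\beta\times n^\tau$ matrix takes $O(n^{\omega(\sigma,\beta,\tau)})$ time. The algorithms are bilinear, so they apply to polynomial entries of degree $O(d)$ at the cost of a factor $\Ot(d)$. An $n\times n$ matrix can be inverted in $\Ot(n^\omega)$ time, where $\omega=\omega(1,1,1)$~\cite{BH74}.

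\begin{fact}[Determinant lemma and Sherman--Morrison formula]\label{f:sm}
Let $M$ be an invertible matrix over a commutative ring, and let $\kappa=1-b^TM^{-1}a$. Then $\det(M-ab^T)=\kappa\det M$. If $\kappa$ is invertible, then $(M-ab^T)^{-1}=M^{-1}+\kappa^{-1}M^{-1}ab^TM^{-1}$.
\end{fact}

\begin{fact}[\cite{Sch80,Zip79}]\label{f:sz}
A nonzero multivariate polynomial of total degree $d$ over $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.
\end{fact}

\section{Frobenius form and the adjugate}\label{s:equiv}

Let $A\in\F^{n\times n}$, let $p=p_A=x^n+\sum_{i<n}c_ix^i$, and let $C$ be the companion matrix of $p$. Let $\mathcal P$ be the space of polynomials of degree less than $n$. The adjugate $N=\adj(xI-A)$ has entries in $\mathcal P$. We expand rational functions in decreasing powers of $x$, so that
\begin{equation}\label{eq:resolvent}
N/p=(xI-A)^{-1}=\sum_{k\geq0}A^kx^{-k-1}.
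\end{equation}
An \emph{outer form} of $A$ is a triple $(p,f,g)$ with $f,g\in\mathcal P^n$ and $N\equiv fg^T\pmod p$. Transposing the congruence shows that $(p,g,f)$ is then an outer form of $A^T$.

For arbitrary $f,g\in\mathcal P^n$, define vectors $u_l,w_l\in\F^n$ and matrices $U,W\in\F^{n\times n}$ by
\[
f/p=\sum_{l\geq0}u_lx^{-l-1},\qquad g=\sum_{l\geq 0}w_lx^l,\qquad
U=[u_0\ \cdots\ u_{n-1}],\qquad W=[w_0\ \cdots\ w_{n-1}]^T.
\]

\begin{lemma}\label{l:equiv}
The triple $(p,f,g)$ is an outer form of $A$ if and only if $W=U^{-1}$ and $A=UCU^{-1}$. An outer form can be converted into an FNF, and an FNF into an outer form, in $\Ot(n^2)$ time.
\end{lemma}
\begin{proof}
The product $p\cdot(f/p)$ has no negative powers of $x$, so $u_{k+n}=-\sum_{i<n}c_iu_{k+i}$ for all $k\geq0$. Thus right multiplication by $C$ advances the window $[u_k\ \cdots\ u_{k+n-1}]$ by one step, and this window equals $UC^k$. The coefficient of $x^{-k-1}$ in $(f/p)g^T$ is therefore
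\begin{equation}\label{eq:window}
\sum_{l<n}u_{k+l}w_l^T=UC^kW.
\end{equation}
Now $N\equiv fg^T\pmod p$ says that $N/p$ and $(f/p)g^T$ agree in all negative powers of $x$. By~\eqref{eq:resolvent} and~\eqref{eq:window}, this means that $A^k=UC^kW$ for all $k\geq0$. The cases $k=0,1$ are the two stated conditions, and they imply the other cases.

We obtain $U$ from $f$ by $n$ series divisions. Conversely, $f$ is the polynomial part of $p\sum_{l<n}u_lx^{-l-1}$, since the terms with $l\geq n$ contribute only negative powers. This takes $n$ polynomial products. It also shows that the linear map $f\mapsto U$ is injective, and hence onto $\F^{n\times n}$ by dimension. Passing between $g$ and $W$, or between $p$ and $C$, only copies coefficients.
\end{proof}

\section{Querying submatrices of the first $h$ powers}\label{s:powers}

\begin{proof}[Proof of Theorem~\ref{t:powers}]
Convert the FNF into an outer form and expand $f/p$ to obtain $u_0,\ldots,u_{3n-1}$. This takes $\Ot(n^2)$ time.

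Given a query, put $m=\lceil n/h\rceil$. For $0\leq i<2h$, let $P_i$ consist of the rows $S$ of the matrix $[u_i\ \,u_{h+i}\ \cdots\ u_{(m-1)h+i}]$. All these indices are less than $3n$. For $0\leq i<h$, let $Q_i$ consist of the rows $T$ of $[w_i\ \,w_{h+i}\ \cdots\ w_{(m-1)h+i}]$; recall that $w_l=0$ for $l\geq n$. The sum in~\eqref{eq:window} equals $A^k$. Grouping its terms by $l\bmod h$ gives
\[
(A^k)_{S,T}=\sum_{i<h}P_{k+i}Q_i^T\qquad(1\leq k\leq h).
\]
This is the coefficient of $x^{k+h}$ in $\bigl(\sum_{i<2h}P_ix^i\bigr)\bigl(\sum_{i<h}Q_i^Tx^{h-i}\bigr)$. So the query is answered by one product of polynomial matrices of sizes $|S|\times m$ and $m\times|T|$ and degree $O(h)$, in $\Ot(h\cdot n^{\omega(\sigma,1-\alpha,\tau)})$ time.
\end{proof}

\section{Updating an FNF after a rank-1 change}\label{s:update}

To cover small fields we need a standard estimate. Sharper versions appear in~\cite{Wie86,BGL03}.

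\begin{lemma}\label{l:units}
Let $p\in\F[x]$ have degree $n$. A uniformly random element of $\mathcal P$ is coprime to $p$ with probability $\Omega(1/\log^2n)$.
\end{lemma}
\begin{proof}
Let $q=|\F|$ and let $\pi$ range over the distinct monic irreducible factors of $p$. By the Chinese remainder theorem, the probability is $\prod_\pi(1-q^{-\deg\pi})$. Since $1-t\geq4^{-t}$ on $[0,1/2]$, it is at least $4^{-\lambda}$, where $\lambda=\sum_\pi q^{-\deg\pi}$. There are at most $q^k/k$ monic irreducibles of degree $k$, so the factors of degree at most $\log_2n$ contribute at most $1+\ln\log_2n$ to $\lambda$. Each of the at most $n$ other factors contributes at most $1/n$. Hence $\lambda\leq2+\ln\log_2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:update}]
By Lemma~\ref{l:equiv}, it suffices to turn an outer form $(p,f,g)$ of $A$ into one of $A'$; swapping its two vectors then gives one of $(A')^T$. Let $p'=p_{A'}$ and $N'=\adj(xI-A')$. Fact~\ref{f:sm}, applied over $\F(x)$ to $M=xI-A$, gives
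\begin{equation}\label{eq:sm}
p'=p-b^TNa,\qquad N'=\frac{p'N+(Na)(b^TN)}{p}.
\end{equation}
The algorithm computes $p'$, picks $y,z\in\F^n$ independently and uniformly at random, and computes $N'z$, $y^TN'$ and $d=y^TN'z$. If $d$ is coprime to $p'$, it returns $(p',f',g')$, where
\[
f'=N'z,\qquad (g')^T=d^{-1}\,y^TN'\bmod p'.
\]
Otherwise it tries again with new $y,z$.

\emph{Cost of a trial.} The entries of $Nz$ have degree less than $n$, so $Nz=f\cdot(g^Tz)\bmod p$. We get $Na$, $y^TN$ and $b^TN$ in the same way, and then $p'$, $N'z$ and $y^TN'$ from~\eqref{eq:sm}. The whole trial consists of $O(n)$ operations on polynomials of degree $O(n)$ and takes $\Ot(n^2)$ time.

\emph{Correctness.} Since $A'$ is generic, it has some outer form $(p',\varphi,\psi)$ by Lemma~\ref{l:equiv}. Modulo $p'$, we have $d\equiv(y^T\varphi)(\psi^Tz)$, and so
\[
(N'z)(y^TN')\equiv\varphi\,(\psi^Tz)(y^T\varphi)\,\psi^T\equiv dN'.
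\]
Dividing by $d$ gives $f'(g')^T\equiv N'$.

\emph{Number of trials.} Let $U',W'$ be the invertible matrices associated with $\varphi,\psi$ in Lemma~\ref{l:equiv}. If $y^T\varphi=0$ then $y^TU'=0$, and if $\psi^Tz=0$ then $W'z=0$. So the linear maps $y\mapsto y^T\varphi$ and $z\mapsto\psi^Tz$ are bijections $\F^n\to\mathcal P$. Thus $d$ is congruent to a product of two independent uniform elements of $\mathcal P$. By Lemma~\ref{l:units}, a trial succeeds with probability $\Omega(1/\log^4n)$. We stop after $O(\log^5n)$ trials, one of which succeeds w.h.p.
\end{proof}

\section{A generic matrix for every digraph}\label{s:graph}

Let $G=([n],E)$ be a digraph, without loss of generality with no loops. A \emph{random matrix of $G$} has independent uniform entries $A_{i,j}\in\F$ wherever $i=j$ or $ij\in E$, and zeros elsewhere. Let $\one$ be the all-ones vector, and put $\min\emptyset=\infty$.

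\begin{lemma}\label{l:graph}
With probability at least $1-n^3/|\F|$, a random matrix $A$ of $G$ has both of the following properties.
\begin{enumerate}
\item[(1)] $A$ is generic, and an FNF of $A$ can be computed in $\Ot(n^\omega)$ time.
\item[(2)] $\dist_G(s,t)=\min\{k\geq0:(A^k)_{s,t}\neq0\}$ for all $s,t$.
\end{enumerate}
\end{lemma}
\begin{proof}
View the random entries as variables, and let $U=[\one\ \,A\one\ \cdots\ A^{n-1}\one]$. The polynomial $\det U$ has degree at most $n^2$. It is nonzero, because setting the off-diagonal variables to $0$ turns it into the Vandermonde determinant of $A_{1,1},\ldots,A_{n,n}$.

The entry $(A^k)_{s,t}$ is a sum over $k$-step walks from $s$ to $t$ that may pause at vertices, so it is identically zero for $k<\dist_G(s,t)$. For $k=\dist_G(s,t)<\infty$, it has degree at most $n-1$. It is nonzero, because it evaluates to $1$ when the variables on one shortest path are $1$ and all others are $0$.

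By Fact~\ref{f:sz}, the probability that any of these nonzero polynomials vanishes is at most $(n^2+n^2(n-1))/|\F|$. Suppose none does. Then (2) holds and $U$ is invertible. The matrix $U^{-1}AU$ maps $e_i$ to $e_{i+1}$ for $i<n$, so it is the companion matrix of $p_A$. We compute $U$ by doubling~\cite{Kel85}: its first $2^j$ columns, multiplied by $A^{2^j}$, give the next $2^j$. Thus the FNF costs $O(\log n)$ matrix products and one inversion.
\end{proof}

From now on, $\F$ is a prime field of size $\Theta(n^\gamma)$ for a sufficiently large constant $\gamma$. Its elements have $O(\log n)$ bits, and w.h.p.\ Lemma~\ref{l:graph} holds for polynomially many graphs at once.

\section{A sensitivity oracle for single failures}\label{s:dso}

An \emph{$h$-truncated} 1-DSO only has to return $\min(\dist_{G-F}(s,t),h)$. We use the reduction of Gu and Ren in the same form as~\cite{KS23} does.

\begin{theorem}[{\cite[Section~3.3]{GR21}}]\label{t:gr}
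Suppose an unweighted digraph has an $h$-truncated 1-DSO with preprocessing time $P$ and query time $Q$, correct w.h.p. Then a 1-DSO with $O(1)$ query time and $\Ot(n^2)$ space, correct w.h.p., can be built in $\Ot(P+n^2Q+n^{2+\rho}+n^3/h)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:dso}]
Let $A$ be a random matrix of $G$ and let $h=\lfloor n^{1-\rho}\rfloor$. By Lemma~\ref{l:graph} and Theorem~\ref{t:powers}, we can compute
\[
Y=\sum_{k=0}^hA^kX^k=(I-XA)^{-1}\bmod X^{h+1}
\]
in $P=\Ot(n^\omega+n^{\omega(1,\rho,1)+1-\rho})=\Ot(n^{2+\rho})$ time. Here $\omega\leq\omega(1,\rho,1)+1-\rho$, since a square product splits into $O(n^{1-\rho})$ rectangular ones.

Consider a query $(s,t,F)$, and assume $F$ is neither $s$ nor $t$, as that case is trivial. If $F$ is an edge $ij$, obtain $B$ from $A$ by zeroing $A_{i,j}$. If $F$ is a vertex $v$, obtain $B$ by deleting row and column $v$. Modulo $X^{h+1}$, the entry $(s,t)$ of $(I-XB)^{-1}$ equals, respectively,
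\[
Y_{s,t}-\frac{XA_{i,j}\,Y_{s,i}Y_{j,t}}{1+XA_{i,j}Y_{j,i}}
\qquad\text{or}\qquad
Y_{s,t}-\frac{Y_{s,v}Y_{v,t}}{Y_{v,v}}.
\]
The first formula is Fact~\ref{f:sm}. The second is the Schur complement formula for the inverse of a principal submatrix. Both denominators have constant term $1$, so we obtain $(B^0)_{s,t},\ldots,(B^h)_{s,t}$ in $Q=\Ot(h)$ time.

For each of the at most $n^2$ possible failures, $B$ is a random matrix of $G-F$. By Lemma~\ref{l:graph}(2), w.h.p.\ the computed entries determine $\min(\dist_{G-F}(s,t),h)$ for all queries. Theorem~\ref{t:gr} now gives total time $\Ot(n^{2+\rho}+n^{3-\rho})$, which is $\Ot(n^{2+\rho})$ because $\rho\geq1/2$.
\end{proof}

\section{Distances under vertex updates}\label{s:vertex}

\begin{proof}[Proof of Theorem~\ref{t:vertex}]
Maintain a random matrix $A$ of $G$ and an outer form $(p,f,g)$ of $A$, initialized by Lemmas~\ref{l:graph} and~\ref{l:equiv}. On an update of a vertex $v$, resample row $v$ according to the new outgoing edges, and then column $v$ according to the new incoming edges. Each step is a rank-1 update that produces a random matrix of some digraph. That matrix is generic w.h.p., so the algorithm of Section~\ref{s:update} updates the outer form in $\Ot(n^2)$ time.

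To answer a query, compute $N_{s,t}=f_sg_t\bmod p$ in $\Ot(n)$ time. By~\eqref{eq:resolvent} and Lemma~\ref{l:graph}(2), w.h.p.\ this polynomial is zero exactly when $t$ is unreachable from $s$, and otherwise
\[
\dist_G(s,t)=n-1-\deg\,(f_sg_t\bmod p).\qedhere
\]
\end{proof}

\end{document}
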